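\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\DeclareMathOperator{\divo}{div}
\DeclareMathOperator{\Av}{Av}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CB}{{\rm CB}}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\begin{document}
\begin{center}
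\begin{Large}
Atomistic and Continuous Elastodynamics at Positive Temperature:\\[1mm]
The Arrhenius Threshold
\end{Large}
\\[0.5cm]
Claude. Autonomous unpublished manuscript
\\[1cm]
\end{center}

\begin{abstract}
We derive nonlinear elastodynamics from the molecular dynamics of a periodic crystal of $N^d$ atoms at temperature $\theta$, assuming only that the interactions are locally stable. The temperature is set by a momentum-conserving heat bath of mesoscopic range that disappears from the limit equation. If $\theta\log N$ is small, then with high probability every bond obeys the Cauchy-Born rule for as long as the continuum solution is smooth and stable, and the motion is governed by the anharmonic free energy. Large deformations are allowed. The scale $\theta\sim1/\log N$ is sharp. Above it the Cauchy-Born rule fails at every metastable strain, and a crystal with bounded interactions loses all its stress.
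\end{abstract}

\section{Introduction}

Nonlinear elastodynamics describes a solid by a hyperbolic system whose only material input is a stored energy function. For a crystal, the Cauchy-Born rule computes this function from the interatomic potential, on the hypothesis that the lattice follows the macroscopic deformation gradient. To decide when the atoms really move in this way is a central part of the problem of the atomistic foundations of elasticity, see \cite{Ball}.

At zero temperature much is known. After the work of E and Ming \cite{EM}, Blanc, Le Bris and Lions \cite{BLL}, and Ortner and Theil \cite{OT}, Braun \cite{Braun} proved that atomistic solutions follow a smooth continuum solution, however large, for as long as it is atomistically stable. The strength of this theorem is that stability is a local condition. Nothing is asked of the potential away from the strains that occur, so that interactions of Lennard-Jones type are covered. In return, one has to show that not a single bond leaves the stable region. This is done by estimating the largest strain error by the $\ell^2$-norm of all of them, which requires the energy of the perturbation in the \emph{whole crystal} to be smaller than the energy of one bond. For a crystal of $N^d$ atoms in thermal motion at temperature $\theta$, it means $\theta\ll N^{-d}$.

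Some relation between temperature and size is unavoidable. A stressed crystal is in general only metastable, since it can lower its energy by cracking, slipping or changing phase \cite{Pen,SBK}. If the activation energy is $E_a$, the Arrhenius law predicts about $N^{d+1}e^{-E_a/\theta}$ such events while a sound wave crosses the body. One therefore expects elastodynamics to be valid when $\theta\log N$ is small compared to $E_a$. This is the regime of real solids, for which $\log N$ is about $20$.

Our aim is to prove this prediction for a crystal in contact with a heat bath. The main result, Theorem \ref{thm:main}, holds in every dimension, for general finite range interactions, large deformations and arbitrary finite macroscopic times, under the stability assumption of \cite{Braun}. It says that if
\[\theta\log N\le c,\]
then with high probability all bonds stay close to the Cauchy-Born prediction at all times. Moreover, the crystal is everywhere in local equilibrium, and its motion solves the equations of elastodynamics for the free energy of the restricted ensemble. The error can be as small as a negative power of $N$. For $\theta\sim 1/\log N$ this is exponentially small in $1/\theta$, so the thermal corrections to the Cauchy-Born energy are justified to all orders. Theorem \ref{thm:fail} is a converse for the same dynamics and globally smooth potentials. If $\theta$ is small but $\theta\log N\ge C$, the Cauchy-Born rule fails for a positive fraction of the atoms as soon as the continuum solution visits a strain that is not a ground state. If the potential is bounded and $\theta\log N\to\infty$, the limit equation has no elastic force at all.

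Let us be precise about the scope. We use periodic boundary conditions, and the constants $c$ and $C$ do not match. The heat bath acts through pairwise friction and noise, as in dissipative particle dynamics \cite{EW}. It conserves momentum and makes no reference to the continuum solution. Its range $\ell$ is large on the atomic scale and small on the scale of the body, and it produces a viscosity proportional to $\nu=\ell^2/N$. We may let $\nu\to0$, but we need $\nu\ge N^{-\delta}$ for a small explicit $\delta>0$. A bath of fixed range and the isolated Newtonian crystal remain open at these temperatures.

Earlier rigorous work at positive temperature rests on global assumptions on the potential. In equilibrium, Koteck\'y and Luckhaus \cite{KL} construct the elastic free energy, and Adams, Buchholz, Koteck\'y and M\"uller \cite{ABKM} prove its strict quasiconvexity at low temperature near a global minimum. Low temperature expansions of the stress are discussed in \cite{YMLL}. In dynamics, Euler equations have been derived with conservative noise for gases \cite{OVY} and for chains \cite{BO}. Closest to our setting are the derivations of isothermal elastodynamics by Fritz \cite{Fritz} and by Marchesani and Olla \cite{MO}. They too use a bath with a slowly vanishing macroscopic viscosity, and they include shocks, but they treat one-dimensional chains with uniformly convex springs. These dynamical results rely on entropy estimates and control averages. They do not exclude a single nucleus, which may be enough to destroy a metastable crystal.

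We therefore argue pathwise. Near each point of space and time we compare the crystal with a homogeneously strained crystal in equilibrium that is driven by the same noise. Such couplings go back to Funaki and Spohn \cite{FS}. Their use as correctors in a homogenization argument is due to Armstrong and Dario \cite{AD}, for scalar, convex and overdamped models. The new difficulty is that our limit is hyperbolic. Long waves are hardly damped, so they can focus, and small fluctuations of the elastic moduli can amplify them. In particular, the limit equation has no interior regularity that could be passed down to the lattice as in \cite{AL}. Instead we combine two $L^p$-estimates with very large $p$, both based on the perturbation argument of Meyers \cite{Meyers}. The first shows that the error in the coarse-grained stress is a small multiple of the local \emph{oscillation} of the coarse-grained strain. The second shows that this oscillation is bounded by the error in the stress, uniformly in $\nu$, although the strain itself is not. The resulting error is a negative power of $N$, which is enough to pass from $L^p$ to $L^\infty$.

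Section \ref{sec:models} describes the models. Section \ref{sec:prep} collects what we need about stability and about crystals in equilibrium, and Section \ref{sec:cont} treats the continuum equations. The two linear estimates, the main theorem and its converse are stated and proved in Section \ref{sec:atom}. The appendices contain the estimates for constant coefficients and the regularity of the free energy.

\section{The Models}\label{sec:models}

\subsection{The Continuum Model}
Fix $d\ge1$, $T>0$, a matrix $F_{\rm per}\in\R^{d\times d}$ and a smooth body force $f\colon\R^d\times[0,T]\to\R^d$ that is $\Z^d$-periodic in space. We consider deformations $Y(X,\tau)$ such that $Y-F_{\rm per}X$ is $\Z^d$-periodic in $X$. For an energy density $W_{\rm cont}$ the equations of elastodynamics are
\begin{equation}\label{eq:cont}
\partial_\tau^2Y-\divo_X W_{\rm cont}'(\nabla Y)=f .
\end{equation}

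\subsection{The Atomistic Model}
We use atomic units. Let $\Lambda=(\Z/N\Z)^d$ and $\eps=1/N$, so that the macroscopic variables are $(X,\tau)=(\eps x,\eps t)$. For $x\in\Lambda$ we write $|x|$ for the distance to $0$ on the torus. Let $\cR\subset\Z^d\setminus\{0\}$ be finite. By enlarging it we may assume that it contains the standard basis. Set $\M=(\R^d)^\cR$ and
\[Dy(x)=\big(y(x+\rho)-y(x)\big)_{\rho\in\cR},\qquad \divo=-D^*,\qquad\Delta=\divo D .\]
We identify a matrix $F$ with $(F\rho)_{\rho\in\cR}\in\M$, and we denote by $\Pi$ the orthogonal projection of $\M$ onto the subspace of matrices.

A deformation is a map $y\colon\Z^d\to\R^d$ such that $y-F_{\rm per}x$ is $N$-periodic. Its energy is
\[E(y)=\sum_{x\in\Lambda}W(Dy(x)),\]
where the site potential $W$ is smooth on an open set $V\subset\M$. Given a friction constant $\kappa>0$ and a range $\ell\ge1$, let
\[J=(1-\ell^2\Delta)^{-1},\qquad\Gamma=\kappa(1-J),\qquad\nu=\ell^2/N .\]
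The operator $J$ is the convolution with a symmetric probability kernel of width $\ell$. Thus $\Gamma v(x)=\kappa\sum_{x'}J(x-x')(v(x)-v(x'))$ is a friction between pairs of atoms. The equations of motion at temperature $\theta>0$ are
\begin{equation}\label{eq:sde}
dy=v\,dt,\qquad dv=\big(\divo W'(Dy)+\eps f(\eps x,\eps t)-\Gamma v\big)\,dt+\sqrt{2\theta\Gamma}\,dB,
\end{equation}
where the $B(x,\cdot)$, $x\in\Lambda$, are independent standard Brownian motions in $\R^d$. Since $\Gamma$ annihilates constants, the bath conserves momentum. There is a unique solution for as long as $Dy$ stays in a compact subset of $V$.

\subsection{The Cauchy-Born Rule}
At zero temperature the Cauchy-Born energy density is $W_\CB(F)=W(F)$, $F\in\R^{d\times d}$. At positive temperature the full Gibbs measure is not the right object, because it is in general dominated by damaged crystals. In the spirit of Penrose \cite{Pen} we restrict it. Let $\cU$ be the space of maps $u\colon\Lambda\to\R^d$ with mean zero, and for a small $r_0>0$ let $\cU_0=\{u\in\cU\colon\|Du\|_\infty\le r_0\}$. The restricted ensemble at strain $F$ is the probability measure on $\cU_0$ with density proportional to $\exp(-\theta^{-1}\sum_xW(F+Du(x)))$. Its free energy is
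\[W_\theta(F)=-\frac{\theta}{N^d}\log\int_{\cU_0}\exp\Big(-\frac1\theta\sum_{x\in\Lambda}W(F+Du(x))\Big)du .\]
We suppress the dependence on $N$ and $r_0$. Let $\Sigma(F)\in\M$ be the mean of $W'(F+Du(0))$ in this ensemble. By translation invariance,
\begin{equation}\label{eq:Sigma}
\Sigma(F)\cdot G=W_\theta'(F)[G]\qquad\text{for all }G\in\R^{d\times d}.
\end{equation}
The Cauchy-Born rule at temperature $\theta$ is the choice $W_{\rm cont}=W_\theta$.

\section{Preparations}\label{sec:prep}

\subsection{Stability}
For a symmetric linear map $A$ on $\M$, the atomistic stability constant $\lambda_{\rm atom}(A)$ of \cite{BS,Braun}, see also \cite{HO}, is the largest $\lambda$ such that $\sum ADu\cdot Du\ge\lambda\sum|Du|^2$ for all finitely supported $u$. Let $\hat D(k)$, $k\in[-\pi,\pi]^d$, be the symbol of $D$, and put $\hat A=\hat D^*A\hat D$. Then $\lambda_{\rm atom}(A)\ge\lambda$ if and only if $\hat A\ge\lambda\hat D^*\hat D$, so the same inequality holds for periodic $u$. Note that $\hat D^*\hat D$ is a scalar comparable to $|k|^2$.

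\medskip
\noindent\textbf{Standing assumption.} $Y_\CB$ is a smooth solution of \eqref{eq:cont} on $[0,T]$ with $W_{\rm cont}=W_\CB$, and everywhere $\nabla Y_\CB\in V$ and $\lambda_{\rm atom}(W''(\nabla Y_\CB))>0$.
\medskip

Write $A_F=W''(F)$. We fix $\lambda_0>0$ and a compact neighborhood $K\subset\R^{d\times d}\cap V$ of the range of $\nabla Y_\CB$ on which $\lambda_{\rm atom}(A_F)\ge2\lambda_0$. Let $\cA$ be the set of symmetric $A$ with $\lambda_{\rm atom}(A)\ge\lambda_0$ and $|A|\le1+\max_K|A_F|$. The radius $r_0$ is any sufficiently small number, and is fixed.

Constants, including those implied by $\lesssim$ and $O(\cdot)$, may depend on $d$, $\cR$, $W$, $\kappa$, $f$, $T$, $Y_\CB$ and $r_0$, but never on $N$, $\theta$ or $\ell$. Except in Section \ref{sec:fail} we assume that $N$ is large and that $\theta\log N$ and $\nu$ are small.

We will use the atomistic G{\aa}rding inequality of Braun \cite[Thm.~5.2]{Braun}, whose proof by a partition of unity is the same on the torus. If $a\colon\Lambda\to\cA$ has Lipschitz constant $O(\eps)$, then
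\begin{equation}\label{eq:garding}
\sum_\Lambda aDu\cdot Du\ge\frac{\lambda_0}2\sum_\Lambda|Du|^2-C\eps^2\sum_\Lambda|u|^2 .
\end{equation}

\subsection{Lattice Operators}
The operator $e^{s\Delta}$ is the convolution with the law $p_s$ of a symmetric random walk. We use the standard bounds
\begin{equation}\label{eq:heat}
\|De^{s\Delta}\|_{\infty\to\infty}\lesssim(1+s)^{-\frac12},\qquad\sum_xp_s(x)e^{|x|/R}\lesssim1,\qquad\|p_s\|_{\ell^2(\Lambda)}\lesssim(1+s)^{-\frac14}.
\end{equation}
The second holds for $R\ge1$ and $s\le R^2$, and the third for $s\le N$. In the first bound, and in the next lemma, $D$ can be replaced by $\divo$.

\begin{lem}\label{lem:bath}
We have $\|DJ\|_{\infty\to\infty}\lesssim\ell^{-1}$. The operator $e^{-s\Gamma}$ is a contraction on $\ell^\infty$, and
\[\|D(e^{-s\Gamma}-e^{-\kappa s})\|_{\infty\to\infty}\lesssim\ell^{-1}(1+s)^{-\frac12},\qquad\int_0^{TN}\|De^{-s\Gamma}\|_{\infty\to\infty}\,ds\lesssim\nu^{-\frac12}.\]
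\end{lem}
\begin{proof}
From $J^n=\int_0^\infty e^{s\ell^2\Delta}\frac{s^{n-1}e^{-s}}{(n-1)!}ds$ and \eqref{eq:heat} we get $\|DJ^n\|_{\infty\to\infty}\lesssim\ell^{-1}n^{-1/2}$. Now use $e^{-s\Gamma}=e^{-\kappa s}\sum_{n\ge0}(\kappa s)^nJ^n/n!$.
\end{proof}

Slowly varying strains are almost matrices, and only the matrix part of a slowly varying stress exerts a force.

\begin{lem}\label{lem:Pi}
For every deformation $y$ we have $\|(1-\Pi)Dy\|_\infty\lesssim\|DDy\|_\infty$. For every $\Xi\colon\Lambda\to\M$ we have $\divo\Xi=\divo(\Pi\Xi+\Xi')$ with $\|\Xi'\|_\infty\lesssim\|D\Xi\|_\infty$.
\end{lem}
\begin{proof}
Write each $y(x+\rho)-y(x)$ as a telescoping sum of differences in the coordinate directions. This gives $Dy=\mathcal TDy$ with a finite range convolution $\mathcal T$ that maps constant fields to constant matrices. The convolution $\mathcal B=(1-\Pi)\mathcal T$ annihilates constants, and hence so does $\mathcal B^*$. The claims follow from $(1-\Pi)D=\mathcal BD$ and $D^*(1-\Pi)=D^*\mathcal B^*$.
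\end{proof}

\subsection{Crystals in Equilibrium}
Throughout, $\chi$ denotes a smooth radial cutoff that equals $1$ on the unit ball and vanishes outside the ball of radius $2$. For $F\in K$ and $e\in\M$ let
\[U_F(e)=\tfrac12A_Fe\cdot e+\chi(e/r_0)\big(W(F+e)-W(F)-W'(F)\cdot e-\tfrac12A_Fe\cdot e\big).\]
Then $|U_F''-A_F|\le Cr_0\le\lambda_0$, with $C$ independent of $r_0$. Let $\mu_F$ be the probability measure on $\cU$ with density proportional to $\exp(-\theta^{-1}\sum U_F(Du))$. Since $\sum Du=0$, the restricted ensemble is $\mu_F$ conditioned on $\cU_0$.

The Hessian of $\sum U_F(Du)$ is at least $\lambda_0$ with respect to the Euclidean norm $\|Du\|_{\ell^2}$. By the concentration inequality for uniformly log-concave measures \cite{Led}, every $g$ that is $L$-Lipschitz for this norm satisfies
\begin{equation}\label{eq:conc}
\mu_F\Big(\Big|g-\int g\,d\mu_F\Big|>b\Big)\le2\exp\Big(-\frac{\lambda_0b^2}{2\theta L^2}\Big).
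\end{equation}
By translation invariance $Du(x)$ has mean zero. Hence, for some $c_0>0$,
\begin{equation}\label{eq:bad}
\mu_F(\cU\setminus\cU_0)\lesssim N^de^{-c_0/\theta}.
\end{equation}
The following expansion is proved in Appendix \ref{app:free}.

\begin{prop}\label{prop:free}
Let $m=d+9$. There are numbers $c_{\theta,N}$ such that
\[\Big\|W_\theta-W_\CB-\frac{\theta}{2N^d}\sum_{k\ne0}\log\det\hat A_F(k)-c_{\theta,N}\Big\|_{C^m(K)}\lesssim\theta^2,\]
where $k$ runs over the wave vectors of $\Lambda$. Moreover, $\|W_\theta'-W_\CB'\|_{C^{m-1}(K)}\lesssim\theta$.
\end{prop}

We now define the crystals that serve for comparison. For each $F$ in the net $\cN=K\cap\eps\Z^{d\times d}$ let $\phi_F$ solve
\begin{equation}\label{eq:phi}
d\dot\phi_F=\big(\divo U_F'(D\phi_F)-\Gamma\dot\phi_F\big)\,dt+\sqrt{2\theta\Gamma}\,dB,
\end{equation}
with the same $B$ as in \eqref{eq:sde}. The initial data are independent of $B$. The displacement $\phi_F(0)$ has law $\mu_F$, and the components of $\dot\phi_F(0)$ are centered Gaussians of variance $\theta$, independent of each other and of $\phi_F(0)$. Both the Hamiltonian part of \eqref{eq:phi} and the bath preserve the law of $(D\phi_F,\dot\phi_F)$, so this process is stationary.

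\begin{prop}\label{prop:equil}
With probability at least $1-N^{-10}$, for all $F\in\cN$, $t\in[0,TN]$ and $s\in[0,N]$,
\begin{equation}\label{eq:equil}
\|e^{s\Delta}D\phi_F\|_\infty+\|e^{s\Delta}\dot\phi_F\|_\infty+\|e^{s\Delta}W'(F+D\phi_F)-\Sigma(F)\|_\infty\lesssim\frac{\sqrt{\theta\log N}}{(1+s)^{1/4}}.
\end{equation}
On this event $\|D\phi_F\|_\infty\le r_0$, so that $\divo U_F'(D\phi_F)=\divo W'(F+D\phi_F)$.
\end{prop}
\begin{proof}
It suffices to prove \eqref{eq:equil} with the Lipschitz function $W'(F)+U_F'(\cdot)$ in place of $W'(F+\cdot)$. Indeed, the case $s=0$ then gives $\|D\phi_F\|_\infty\le r_0$, and there the two functions agree. By \eqref{eq:bad} and the Cauchy-Schwarz inequality, the $\mu_F$-mean of $W'(F)+U_F'(Du(x))$ is $\Sigma(F)+O(\eps\sqrt\theta)$.

Fix $F,x,t,s$. The first and third fields at $x$ are Lipschitz functions of $D\phi_F(t)$ with constant $O(\|p_s\|_{\ell^2})$, and the second is Gaussian with variance $\theta\|p_s\|_{\ell^2}^2$. By \eqref{eq:heat} and \eqref{eq:conc} the bound at $x$ fails with probability at most $N^{-q}$, where $q$ is as large as we wish if the constant in \eqref{eq:equil} is large. We take a union bound over $F$, $x$, $t\in N^{-2}\Z$ and integer $s$. The other values of $s$ follow because $e^{s\Delta}$ is a contraction on $\ell^\infty$.

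By \eqref{eq:phi} and stationarity, the oscillation of $(D\phi_F,\dot\phi_F)(x,\cdot)$ over an interval of length $N^{-2}$ has $L^q$-norm at most $C_q\sqrt\theta/N$ for every $q$. It therefore exceeds $\sqrt{\theta/N}$ with probability $O(N^{-q/2})$. A second union bound covers all $t$.
\end{proof}

\section{Continuum Elastodynamics}\label{sec:cont}

On the macroscopic scale the bath acts as a small viscosity. With $\Delta_\cR=\sum_{\rho\in\cR}(\rho\cdot\nabla)^2$ we consider
\begin{equation}\label{eq:visc}
\partial_\tau^2Y-\divo_XW_\theta'(\nabla Y)-\kappa\nu\Delta_\cR\partial_\tau Y=f,
\end{equation}
with the same initial position and velocity as $Y_\CB$. We denote the solution by $Y_{\theta,\nu}$. Then $Y_\theta=Y_{\theta,0}$ solves the equations of elastodynamics \eqref{eq:cont} with $W_{\rm cont}=W_\theta$.

\begin{thm}\label{thm:cont}
For all small $\nu\ge0$ the solution $Y_{\theta,\nu}$ exists on $[0,T]$. Uniformly in time,
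\[\|Y_{\theta,\nu}-Y_\CB\|_{C^4}+\|\partial_\tau(Y_{\theta,\nu}-Y_\CB)\|_{C^4}\lesssim\theta+\nu,\qquad\|Y_{\theta,\nu}-Y_\theta\|_{C^1}\lesssim\nu .\]
\end{thm}
\begin{proof}
This is the classical energy method. Let $n=d+5$. By Proposition \ref{prop:free}, the equation for $Z=Y_{\theta,\nu}-Y_\CB$ reads
\[\partial_\tau^2Z-\divo_X\big(W_\theta'(\nabla Y_\CB+\nabla Z)-W_\theta'(\nabla Y_\CB)\big)-\kappa\nu\Delta_\cR\partial_\tau Z=O(\theta+\nu)\quad\text{in }H^n,\]
with zero initial data. Letting $k\to0$ in the stability condition shows that $W_\CB$, and hence $W_\theta$, satisfies the Legendre-Hadamard condition uniformly on $K$. While $Z$ is small in $H^{n+1}$, the G{\aa}rding inequality shows that
\[\mathcal E=\sum_{|\alpha|\le n}\int|\partial^\alpha\partial_\tau Z|^2+W_\theta''(\nabla Y_\CB+\nabla Z)[\nabla\partial^\alpha Z,\nabla\partial^\alpha Z]+C|\partial^\alpha Z|^2\,dX\]
is comparable to $\|\partial_\tau Z\|_{H^n}^2+\|Z\|_{H^{n+1}}^2$. Apply $\partial^\alpha$ to the equation and test with $\partial^\alpha\partial_\tau Z$. The viscous term has the good sign, and the commutators are $O(\|Z\|_{H^{n+1}})$ in $L^2$ by Moser's inequalities. Thus $\mathcal E'\lesssim\mathcal E+(\theta+\nu)^2$ while $\mathcal E$ is small, and $\mathcal E\lesssim(\theta+\nu)^2$ on $[0,T]$. The same bound holds for the Fourier-Galerkin approximations of $Z$, which gives existence. For the last claim, and for uniqueness, repeat the estimate for the difference of the two solutions with $n-2$ in place of $n$.
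\end{proof}

We write $\bar F(x,t)=\nabla Y_{\theta,\nu}(\eps x,\eps t)$. Its values lie in $K$, at a distance from $\partial K$ that is bounded below.

\begin{lem}\label{lem:res}
There is a function $b(t)=O(1)$ with $b(0)=\dot b(0)=0$ such that $\bar y(x,t)=NY_{\theta,\nu}(\eps x,\eps t)+b(t)$ satisfies $D\bar y=\bar F+O(\eps)$ and
\[\ddot{\bar y}+\Gamma\dot{\bar y}=\divo\big(\Pi\Sigma(\bar F)+O(\eps)\big)+\eps f .\]
\end{lem}
\begin{proof}
By \eqref{eq:Sigma}, $\Pi\Sigma$ is a fixed linear function of $W_\theta'$, and $\sum_\rho(\Pi\Sigma)_\rho\otimes\rho=W_\theta'$. Taylor's formula gives $\divo\Pi\Sigma(\bar F)=\eps\divo_XW_\theta'(\nabla Y_{\theta,\nu})+O(\eps^2)$. From $\Gamma=-\kappa\ell^2\Delta-\kappa\ell^4J\Delta^2$ we get $\Gamma\dot{\bar y}=-\eps\kappa\nu\Delta_\cR\partial_\tau Y_{\theta,\nu}+O(\eps^2)$. So for $b=0$ the residual force is $O(\eps^2)$. We choose $\ddot b=O(\eps^2)$ so as to remove its mean. A force of size $\eps^2$ with mean zero is the divergence of a field of size $N\eps^2$, as one sees by summing in one coordinate direction after the other.
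\end{proof}

Finally, we define symmetric maps $\bar A(x,t)$ on $\M$ by
\[\bar Ae\cdot e=A_{\bar F}e\cdot e+(W_\theta-W_\CB)''(\bar F)[\Pi e,\Pi e].\]
Then $\bar A=A_{\bar F}+O(\theta)$ takes values in $\cA$ and has Lipschitz constant $O(\eps)$ in $(x,t)$. By \eqref{eq:Sigma}, for matrices $F$ near $\bar F$,
\begin{equation}\label{eq:taylor}
\Pi\big(\Sigma(F)-\Sigma(\bar F)-\bar A(F-\bar F)\big)=O(|F-\bar F|^2).
\end{equation}

\section{Atomistic Elastodynamics}\label{sec:atom}

We fix the following exponents, which we have not tried to optimize:
\[\beta=\frac1{32},\qquad\delta=\frac{\beta}{4(d+2)},\qquad p=\frac{16(d+2)}\beta .\]

\subsection{Two Linear Estimates}
Well below the scale $\ell$ the operator $\Gamma$ acts like the constant $\kappa$. Our first estimate says that on such scales a solution forgets the fine structure of its initial data, even if the coefficients are rough. Given $x_0\in\Lambda$, $R\ge1$ and $0<t_*\le R^2$, we use the local norms
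\[\langle g\rangle^p=R^{-d}\sum_{x\in\Lambda}e^{-p|x-x_0|/R}|g(x)|^p,\qquad\tn{g}^p=R^{-d-2}\int_0^{t_*}\sum_{x\in\Lambda}|\omega g|^p\,dt,\]
where $\omega(x,t)=(1+t)^{1/4}R^{-1/2}e^{-|x-x_0|/R}$. Both are $O(\|g\|_\infty)$. By \eqref{eq:heat},
\begin{equation}\label{eq:heatloc}
\langle e^{s\Delta}g\rangle\lesssim\langle g\rangle\qquad\text{for }s\le R^2 .
\end{equation}

\begin{thm}\label{thm:local}
There is an $\eta_0>0$ such that the following holds. Let $A\in\cA$ and $|a(x,t)-A|\le\eta_0$. Let $w$ be the sum of a fixed linear map and a periodic function, and suppose that
\[\ddot w+\kappa\dot w=\divo(aDw+h)+g\qquad\text{on }[0,t_*].\]
Then
\[\tn{Dw}+R^{-\frac{d+2}p}\sup_{t\le t_*}\omega(x_0,t)|Dw(x_0,t)|\lesssim\cQ+\tn h+R^2\|Dg\|_\infty,\]
where
\[\cQ=\sup_{0\le s\le R^2}(1+s)^{\frac14}R^{-\frac12}\big(\langle e^{s\Delta}Dw(0)\rangle+\langle e^{s\Delta}D\dot w(0)\rangle\big).\]
\end{thm}
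\begin{proof}
Let $\cG$ be the operator $h\mapsto Dw$ for $a=A$, $g=0$ and zero initial data. We first show that
\begin{equation}\label{eq:weighted}
\tn{\cG h}\lesssim\tn h .
\end{equation}
By Lemma \ref{lem:mult}, $\cG$ is bounded on $L^p$, so it suffices to bound $\omega\cG\omega^{-1}-\cG$. For $t'\le t$,
\[\Big|\frac{\omega(x,t)}{\omega(x',t')}-1\Big|\le\frac{(t-t')\,e^{|x-x'|/R}}{(1+t)^{3/4}(1+t')^{1/4}}+\frac{|x-x'|}Re^{|x-x'|/R}.\]
We multiply this by the kernel bound of Lemma \ref{lem:kernel} and sum over $x-x'$. As $1+t-t'\le2R^2$, the result is at most a constant times
\[(1+t)^{-\frac34}(1+t')^{-\frac14}+R^{-1}(1+t-t')^{-\frac12}.\]
As kernels on $\{0\le t'\le t\le R^2\}$, both terms define uniformly bounded operators on $L^p$, the first by Hardy's and the second by Young's inequality. This proves \eqref{eq:weighted}.

Next we remove the initial data. Let $s(t)=t-(1-e^{-\kappa t})/\kappa$ and
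\[Z=e^{s(t)\Delta}\big(w(0)+\kappa^{-1}\dot w(0)\big),\qquad\tilde w=Z-\kappa^{-1}e^{-\kappa t}\dot w(0).\]
Since $s(0)=\dot s(0)=0$, the functions $\tilde w$ and $w$ have the same initial data. Since $\ddot s+\kappa\dot s=\kappa$, we have $\ddot{\tilde w}+\kappa\dot{\tilde w}=\divo(\kappa DZ+\dot s^2\Delta DZ)$. Therefore
\[Dw=D\tilde w+\cG\big((a-A)Dw+h+AD\tilde w-\kappa DZ-\dot s^2\Delta DZ\big)+\int_0^t\Phi_{t-t'}*Dg(t')\,dt',\]
with the fundamental solution $\Phi$ of Lemma \ref{lem:kernel}. The last term is $O(R^2\|Dg\|_\infty)$. As $1+s(t)$ is comparable to $1+t$, we have $\tn{DZ}+\tn{\Delta DZ}+\tn{D\tilde w}\lesssim\cQ$. For small $\eta_0$ the term containing $a-A$ is absorbed by means of \eqref{eq:weighted}. This gives the bound for $\tn{Dw}$.

The same bound follows for $\tn{D\dot w}$ from
\[D\dot w(t)=e^{-\kappa t}D\dot w(0)+\int_0^te^{-\kappa(t-t')}\big(D\divo(aDw+h)+Dg\big)\,dt' .\]
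Finally, $\psi(t)=\omega(x_0,t)Dw(x_0,t)$ satisfies $|\psi(0)|\le R^{d/p}\cQ$ and $\sup|\psi|^p\le|\psi(0)|^p+p\|\psi\|_{L^p}^{p-1}\|\dot\psi\|_{L^p}$. This gives the pointwise bound.
\end{proof}

The second estimate is global and concerns slowly varying coefficients. For an interval $I\subset[0,TN]$ we write
\[\|g\|_q^q=N^{-d-1}\int_I\sum_{x\in\Lambda}|g|^q\,dt .\]
The point is that the second bound below loses no power of $\nu$ for short shifts $j$.

\begin{thm}\label{thm:global}
Let $w$ be periodic and solve $\ddot w+\Gamma\dot w=\divo(\bar ADw+h)$ on $I$ with zero initial data. Then, for all $j\in\Lambda$,
\[\|Dw\|_p\lesssim\nu^{-\frac{d+1}2}\|h\|_p,\qquad\|Dw(\cdot+j)-Dw\|_p\lesssim\big(1+\eps|j|\nu^{-\frac{d+3}2}\big)\|h\|_p .\]
\end{thm}
\begin{proof}
Let $P$ be the Fourier multiplier $\chi(\ell^2k)$. It is the convolution with a smooth kernel of width $\ell^2$. We first treat the short waves and show that
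\begin{equation}\label{eq:high}
\|Dw\|_q\lesssim\|PDw\|_q+\|h\|_q\qquad\text{for }q\in\{2,p\}.
\end{equation}
Take a fixed finite smooth partition of unity $\psi_i(\eps x,\eps t)$, and let $A_i$ be a value of $\bar A$ on the support of $\psi_i$. With the operators of Lemma \ref{lem:mult} we have $(1-P)Dw=\cG^\sharp_{A_i}((\bar A-A_i)Dw+h)$. Multiplying by $\psi_i$ and commuting gives
\[\|\psi_iDw\|_q\le\|PDw\|_q+C\|(\bar A-A_i)\psi_iDw\|_q+C\|h\|_q+C_i\nu\big(\|Dw\|_q+\|h\|_q\big),\]
where $C$ does not depend on the partition. If the partition is fine enough, the second term on the right is absorbed. We sum over $i$ and use that $\nu$ is small to obtain \eqref{eq:high}.

The long waves $z=Pw$ satisfy $\ddot z+\Gamma\dot z=\divo(\bar ADz+h')$ with $h'=Ph+[P,\bar A]Dw$. The commutator has norm $O(\eps\ell^2)=O(\nu)$. By \eqref{eq:garding}, for large $C$ the energy
\[\mathcal E=N^{-d}\sum_\Lambda\big(|\dot z|^2+\bar ADz\cdot Dz+C\eps^2|z|^2\big)\]
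controls $N^{-d}\sum(|\dot z|^2+|Dz|^2+\eps^2|z|^2)$. On the range of $P$ we have $\Gamma\gtrsim-\ell^2\Delta$. Hence Young's inequality gives $\dot{\mathcal E}\lesssim\eps\mathcal E+\ell^{-2}N^{-d}\sum|h'|^2$, and so
\[\sup_I\mathcal E^{\frac12}\lesssim\nu^{-\frac12}\|h'\|_2\lesssim\nu^{-\frac12}\|h\|_2+\nu^{\frac12}\|Dw\|_2 .\]
By \eqref{eq:high} with $q=2$ the last term is absorbed. The range of $P$ contains $O(\nu^{-d})$ Fourier modes. Thus $\|PDw\|_\infty\lesssim\nu^{-d/2}\sup\mathcal E^{1/2}\lesssim\nu^{-(d+1)/2}\|h\|_p$, and \eqref{eq:high} with $q=p$ proves the first claim.

The difference $w_j=w(\cdot+j)-w$ solves the same equation with a source of norm $O(\|h\|_p+\eps|j|\|Dw\|_p)$. Moreover, $\|PDw_j\|_p\lesssim|j|\ell^{-2}\|Dw\|_p=\eps|j|\nu^{-1}\|Dw\|_p$. The second claim follows by applying \eqref{eq:high} to $w_j$.
\end{proof}

\subsection{Elastodynamics below the Threshold}
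We consider initial data
\begin{equation}\label{eq:data}
y(x,0)=NY_\CB(\eps x,0)+u_0(x),\qquad v(x,0)=\partial_\tau Y_\CB(\eps x,0)+v_0(x)
\end{equation}
with $u_0\in\cU$ and $v_0\colon\Lambda\to\R^d$. The perturbation may carry an energy of order one per atom. We only ask that its amplitude $\sigma$ be small and that it average out on large scales:
\begin{equation}\label{eq:prepared}
\|e^{s\Delta}Du_0\|_\infty+\|e^{s\Delta}v_0\|_\infty\le\sigma(1+s)^{-\frac14}\qquad\text{for }0\le s\le N .
\end{equation}
The basic example is given by the \emph{thermal data}, for which $(-\Delta)^{1/2}u_0/\sqrt\theta$ and $v_0/\sqrt\theta$ are standard Gaussian vectors in $\cU$, independent of each other and of $B$. As in Proposition \ref{prop:equil}, they satisfy \eqref{eq:prepared} with $\sigma=C\sqrt{\theta\log N}$ with probability at least $1-N^{-10}$.

\begin{thm}\label{thm:main}
Under the standing assumption there are $c,C,N_0>0$ such that the following holds. Let
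\[N\ge N_0,\qquad0<\theta\le\frac c{\log N},\qquad N^{-\delta}\le\nu\le c,\]
and let the initial data satisfy \eqref{eq:data} and \eqref{eq:prepared} with $\sigma\le c$. Then, with probability at least $1-N^{-10}$, the solution of \eqref{eq:sde} exists on $[0,TN]$ and has the following properties for all $x$ and all $t\in[0,TN]$.
\begin{enumerate}[label=(\roman*)]
\item Every bond obeys the Cauchy-Born rule:
\[|Dy(x,t)-\nabla Y_\CB(\eps x,\eps t)|\le C\big(\sqrt{\theta\log N}+\sigma+\nu\big).\]
\item The crystal follows the solution $Y_\theta$ of elastodynamics for the free energy $W_\theta$:
\[|\eps y(x,t)-Y_\theta(\eps x,\eps t)|\le C\nu .\]
\item If $t\ge N^{1/4}$, the crystal is in local equilibrium. That is, there is a deterministic $F=F(x,t)\in\cN$ such that
\[|F-\nabla Y_\theta(\eps x,\eps t)|+|Dy(x,t)-F-D\phi_F(x,t)|\le C\nu .\]
\end{enumerate}
\end{thm}

\begin{rem}
Only the values of $W$ near the range of $\nabla Y_\CB$ enter, so $W$ may be singular elsewhere and may have states of lower energy. For $\nu=N^{-\delta}$ and $\theta=c/\log N$ the error in (ii) and (iii) is $Ce^{-c\delta/\theta}$. This is much smaller than the thermal correction in Proposition \ref{prop:free}.
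\end{rem}

\begin{proof}
We work on the event of Proposition \ref{prop:equil}. The rest of the argument is deterministic. Put
\[\sigma_1=\sigma+\sqrt{\theta\log N},\qquad R=N^{\frac18},\qquad r=N^{\frac1{16}},\qquad H=e^{r^2\Delta}.\]
Thus $H$ averages over the scale $r$. We will use that
\[r^{-\frac12}=R^{-\frac14}=(r/R)^{\frac12}=N^{-\beta},\qquad\nu^{-\frac12}r^{-1}=\nu^{-\frac12}R^{-\frac12}\le N^{-\beta}.\]
Let $\eta>0$ be a small constant, to be fixed in Step 6. The implicit constants below do not depend on $\eta$, and $c$ and $N_0$ are chosen after $\eta$. Let $t_1\le TN$ be the largest time up to which the solution exists and
\begin{equation}\label{eq:boot1}
\|Dy-\bar F\|_\infty\le\eta .
\end{equation}
Then $t_1>0$. All times considered below lie in $[0,t_1]$.

\medskip
\emph{Step 1: The coarse-grained error.} Fix any $F_*\in\cN$, and set $q=y-\bar y-\phi_{F_*}$ and $z=Hq$. The noise cancels in $q$, and Lemma \ref{lem:res} gives
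\begin{equation}\label{eq:q}
\ddot q+\Gamma\dot q=\divo\big(W'(Dy)-\Pi\Sigma(\bar F)-W'(F_*+D\phi_{F_*})+\Sigma(F_*)+O(\eps)\big).
\end{equation}
The field in parentheses is bounded. By \eqref{eq:equil} and \eqref{eq:prepared}, $\dot q(0)=O(1)$ and $\dot z(0)=O(N^{-\beta})$. Duhamel's formula and Lemma \ref{lem:bath} therefore yield
\begin{equation}\label{eq:vel}
\|\dot q(t)\|_\infty\lesssim\nu^{-\frac12},\qquad\|\dot z(t)\|_\infty\lesssim N^{-\beta}+\sqrt t/\ell .
\end{equation}
By \eqref{eq:equil} we also have
\begin{equation}\label{eq:HDy}
HDy=\bar F+Dz+O(N^{-\beta}).
\end{equation}
Define the stress defect
\[\Xi=HW'(Dy)-\Pi\Sigma(\bar F)-\bar ADz .\]
Since $W'(Dy)$ and $Dq$ are bounded, $D\Xi=O(1/r)$. We apply $H$ to \eqref{eq:q} and use \eqref{eq:equil} and Lemma \ref{lem:Pi} to get
\begin{equation}\label{eq:z}
\ddot z+\Gamma\dot z=\divo(\bar ADz+h),\qquad h=\Pi\Xi+O(N^{-\beta}).
\end{equation}

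\medskip
\emph{Step 2: Comparison with equilibrium.} Let $(x_0,t_0)$ be a point, let $1\le R'\le2R$, and let $F\in\cN$ satisfy $|F-\bar F(x_0,t_0)|\le\eta$. On a time interval that starts at $t_0$ and has length at most $R'^2$ we consider
\[w=y-Fx-\phi_F .\]
For $|x-x_0|\le\sqrt N$ we have $|Dy-F|\le3\eta$ and $|D\phi_F|\le\eta$. There we put $a=\int_0^1W''(F+D\phi_F+sDw)\,ds$, and elsewhere we put $a=A_F$. Then $|a-A_F|\lesssim\eta$ and
\begin{equation}\label{eq:lin}
W'(Dy)=W'(F+D\phi_F)+aDw+h_0,
\end{equation}
where $h_0$ is bounded and vanishes for $|x-x_0|\le\sqrt N$. Subtracting \eqref{eq:phi} from \eqref{eq:sde} gives
\[\ddot w+\kappa\dot w=\divo(aDw+h_0)+g,\qquad g=\kappa J\dot w+\eps f .\]
By \eqref{eq:vel} and \eqref{eq:equil} we have $\dot w=O(\nu^{-1/2})$. So Lemma \ref{lem:bath} gives $R'^2\|Dg\|_\infty\lesssim R^2\nu^{-1/2}\ell^{-1}\le N^{-1/5}$. The norm $\tn{h_0}$ is smaller than any power of $\eps$. For small $\eta$, Theorem \ref{thm:local} applies with radius $R'$ and with time measured from $t_0$. Its right hand side is
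\begin{equation}\label{eq:rhs}
\cQ+O(N^{-\frac15}).
\end{equation}

\medskip
\emph{Step 3: The initial layer.} Let $t\le2R^2$. In Step 2 take $t_0=0$, $R'=\sqrt{1+t}$ and any $F\in\cN$ with $F=\bar F(x_0,0)+O(N^{-1/2})$. Then
\[Dw(0)=Du_0-D\phi_F(0)+O\big(N^{-\frac12}+\eps|x-x_0|\big),\qquad D\dot w(0)=Dv_0-D\dot\phi_F(0)+O(\eps).\]
By \eqref{eq:equil} and \eqref{eq:prepared}, $\cQ\lesssim\sigma_1R'^{-1/2}+N^{-1/2}$. Since $\omega(x_0,t)=1$ and $(d+2)/p\le\frac14$, we obtain
\begin{equation}\label{eq:early}
|Dy-F-D\phi_F|(x_0,t)\lesssim\sigma_1(1+t)^{-\frac18}+N^{-\beta}.
\end{equation}
In particular $|Dy-\bar F|\lesssim\sigma_1+N^{-\beta}$, which is less than $\eta/2$. Hence $t_1>2R^2$.

For $t\in[R^2,2R^2]$ the right hand side of \eqref{eq:early} is $O(N^{-\beta})$. The same $F$ can be used for all $x_0$ in a ball of radius $\sqrt N$. At the center of the ball we find from \eqref{eq:equil} that $HDy=F+O(N^{-\beta})$ and $HW'(Dy)=\Sigma(F)+O(N^{-\beta})$. Together with \eqref{eq:vel} and \eqref{eq:HDy} this gives
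\begin{equation}\label{eq:start}
|Dz|+|\dot z|+|h|\lesssim N^{-\beta}\qquad\text{on }\Lambda\times[R^2,2R^2].
\end{equation}
Let $t_*\in[2R^2,t_1]$ be the largest time such that
\begin{equation}\label{eq:boot2}
\|Dz\|_\infty\le N^{-\beta/2}\qquad\text{on }I=[R^2,t_*].
\end{equation}
We will improve both \eqref{eq:boot1} and \eqref{eq:boot2} on $I$.

\medskip
\emph{Step 4: Single bonds.} In Step 2 take $t_0\in I$, $R'=R$ and the interval $[t_0,t_0+R^2]\cap I$. By \eqref{eq:heat} the velocity contributes $O(\nu^{-1/2}R^{-1/2})$ to $\cQ$. As $Dw$ is bounded, the strain contributes $O((r/R)^{1/2})$ for $s\le r^2$. For $s\ge r^2$ we use \eqref{eq:heatloc}. This gives
\begin{equation}\label{eq:Q}
\cQ\lesssim N^{-\beta}+\langle HDw(t_0)\rangle,\qquad\text{where}\quad HDw=\bar F+Dz-F+O(N^{-\beta})
\end{equation}
by \eqref{eq:HDy} and \eqref{eq:equil}. Given $t\in[2R^2,t_*]$, take $t_0=t-R^2$ and let $F\in\cN$ be nearest to $\bar F(x_0,t_0)$. Then $\cQ\lesssim N^{-\beta/2}$ by \eqref{eq:boot2}, and Theorem \ref{thm:local} gives
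\begin{equation}\label{eq:late}
|Dy-F-D\phi_F|(x_0,t)\lesssim R^{\frac{d+2}p}N^{-\beta/2}\le N^{-\beta/4}.
\end{equation}
With Step 3 we conclude that
\begin{equation}\label{eq:imp1}
\|Dy-\bar F\|_\infty\le C\big(\sigma_1+N^{-\beta/4}\big)\le\eta/2\qquad\text{on }[0,t_*].
\end{equation}

\medskip
\emph{Step 5: The stress defect.} We repeat Step 4 with a better choice of $F$, namely the point of $\cN$ nearest to $\Pi HDy(x_0,t_0)$. By Lemma \ref{lem:Pi} and \eqref{eq:HDy},
\[F=(\bar F+Dz)(x_0,t_0)+O(N^{-\beta}).\]
So \eqref{eq:rhs} and \eqref{eq:Q} give
\begin{equation}\label{eq:osc}
\tn{Dw}\lesssim\Omega(x_0,t_0)+N^{-\beta},\qquad\Omega(x_0,t_0)=\big\langle Dz(\cdot,t_0)-Dz(x_0,t_0)\big\rangle .
\end{equation}
Consider the cylinder $Z$ of all $(x,t)$ with $|x-x_0|\le R$ and $t\in[t_0+R^2/2,t_0+R^2]\cap I$. For such a point we have $|F-\bar F(x,t)|\lesssim N^{-\beta/2}$, and $|a(x',t)-\bar A(x,t)|\lesssim\eta$ for all $x'$. We apply $H$ to \eqref{eq:lin} and use \eqref{eq:equil} to find, on $Z$,
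\[HW'(Dy)=\Sigma(F)+\bar AHDw+O\big(\eta H|Dw|+N^{-\beta}\big).\]
When we insert the expression for $HDw$ from \eqref{eq:Q}, the term $\bar ADz$ cancels in $\Xi$. What remains is
\[\Pi\Xi=\Pi\big(\Sigma(F)-\Sigma(\bar F)-\bar A(F-\bar F)\big)+O\big(\eta H|Dw|+N^{-\beta}\big).\]
The first term is $O(N^{-\beta})$ by \eqref{eq:taylor}. On $Z$ the weight $\omega$ is bounded below. Thus \eqref{eq:heatloc} and \eqref{eq:osc} imply
\[R^{-d-2}\int\sum_{x}1_Z|h|^p\,dt\lesssim\big(\eta\,\Omega(x_0,t_0)+N^{-\beta}\big)^p .\]
We sum over $x_0$ and integrate over $t_0\in I$. Each $(x,t)$ with $t\in[2R^2,t_*]$ lies in $Z$ for a set of $(x_0,t_0)$ of measure comparable to $R^{d+2}$. The earlier times are covered by \eqref{eq:start}. Therefore
\begin{equation}\label{eq:hOmega}
\|h\|_p\lesssim\eta\|\Omega\|_p+N^{-\beta}.
\end{equation}

\medskip
\emph{Step 6: Closing the estimates.} Let $\tilde z(t)=z(R^2)+\int_0^{t-R^2}e^{-s\Gamma}\dot z(R^2)\,ds$. It solves $\ddot{\tilde z}+\Gamma\dot{\tilde z}=0$, and $D\tilde z=O(\nu^{-1/2}N^{-\beta})$ by \eqref{eq:start} and Lemma \ref{lem:bath}. By \eqref{eq:z}, Theorem \ref{thm:global} applies to $z-\tilde z$ with the source $h+\bar AD\tilde z$. Since $\eps R\nu^{-(d+3)/2}\le1$, its second estimate gives
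\[\|\Omega\|_p=\Big(R^{-d}\sum_{j\in\Lambda}e^{-p|j|/R}\|Dz(\cdot+j)-Dz\|_p^p\Big)^{\frac1p}\lesssim\|h\|_p+\nu^{-\frac12}N^{-\beta}.\]
We now fix $\eta$ so small that this and \eqref{eq:hOmega} imply $\|h\|_p\lesssim\nu^{-1/2}N^{-\beta}$. The first estimate of Theorem \ref{thm:global} then yields
\[\|Dz\|_p\lesssim\nu^{-\frac{d+2}2}N^{-\beta}\le N^{-\frac78\beta}.\]
By \eqref{eq:vel}, $|D\dot z|\lesssim\nu^{-1/2}/r\le1$. Hence, for every $(x,t)\in\Lambda\times I$,
\[|Dz(x,t)|^{p+1}\lesssim\int_I|Dz(x,t')|^p\,dt'\le N^{d+1}\|Dz\|_p^p\lesssim N^{-\frac{13}{16}\beta p}.\]
So $|Dz|\lesssim N^{-3\beta/4}$ on $I$, which improves \eqref{eq:boot2} for large $N$. In view of \eqref{eq:imp1}, continuity forces $t_*=t_1=TN$.

Claim (i) now follows from \eqref{eq:imp1}, and (iii) from \eqref{eq:early} and \eqref{eq:late}, if we use Theorem \ref{thm:cont} and $N^{-\beta/4}\le\nu$. For (ii) let $u=y-\bar y$. The mean of $u(t)$ is $t$ times the mean of $v_0$, and so is $O(N^{3/4})$ by \eqref{eq:prepared}. Moreover, $u-Hu=O(r)$. For $t=0$ and for $t\ge R^2$ we have $DHu=O(N^{-\beta/2})$, and hence $u=O(N^{1-\beta/2})$. The same follows for $t\le R^2$, because there $H\dot u=\dot z+H\dot\phi_{F_*}=O(1)$. Theorem \ref{thm:cont} gives (ii).
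\end{proof}

\subsection{Failure above the Threshold}\label{sec:fail}
We call $F$ a \emph{ground state} if $\sum_{\Z^d}(W(F+D\psi)-W(F))\ge0$ for all finitely supported $\psi$. A stable $F$ that is not a ground state is \emph{metastable}. Let $Q_n=\{-n,\dots,n\}^d$. We write $\Av$ for the expectation of the average over $\Lambda\times[0,TN]$.

\begin{thm}\label{thm:fail}
Suppose that $V=\M$, that $W\ge0$, and that each derivative of $W$ of order at least two is bounded. Let $\theta\le1$ and $\ell\ge1$, and let $y$ solve \eqref{eq:sde} with thermal data.
\begin{enumerate}[label=(\roman*)]
\item Assume that some value of $\nabla Y_\CB$ is not a ground state. Then there are $c,C>0$ such that
\[\frac C{\log N}\le\theta\le c\qquad\text{implies}\qquad\Av\min\{1,|Dy(x,t)-\nabla Y_\CB(\eps x,\eps t)|\}\ge c .\]
\item Assume that $W$ is bounded, and let $\theta\log N\to\infty$ and $\nu\to0$. Then the limit equation is $\partial_\tau^2Y=f$, in the sense that for all $j\in\Z^d$ and $\tau\in[0,T]$, in probability,
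\[N^{-d}\sum_{x\in\Lambda}e^{2\pi ij\cdot\eps x}v(x,\tau N)\to\int_{[0,1]^d}e^{2\pi ij\cdot X}\Big(\partial_\tau Y_\CB(X,0)+\int_0^\tau f(X,\tau')\,d\tau'\Big)dX .\]
\end{enumerate}
\end{thm}

\begin{rem}
If $W$ is bounded and $W_\CB(F)>W_\CB(F')$ for some $F'$, then $F$ is not a ground state. To see this, take $\psi=(F'-F)x1_{Q_n}$ with large $n$. As an example, consider the triangular lattice with a smooth nearest neighbor pair potential that is bounded with all its derivatives and has a unique, nondegenerate global minimum. It is stable at rest, since any two of its three bond directions form a lattice basis. All its small nonzero dilations are therefore metastable, and both Theorem \ref{thm:main} and Theorem \ref{thm:fail} apply to them.
\end{rem}

The proof rests on the following lemma, which says that configurations whose energy can be lowered locally are rare. As in \cite{GPV}, the starting point is a bound on the entropy production.

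\begin{lem}\label{lem:rare}
In the setting of Theorem \ref{thm:fail}, let $\psi$ be finitely supported with $\sum\psi=0$, and let the finite set $Q$ contain the support of $D\psi$. Let $\zeta$ be a smooth Lipschitz function of $Dy|_Q$ with values in $[0,1]$, such that $E(y+\psi)-E(y)\le-M$ on its support. Assume that $\zeta$ has compact support or that $W$ is bounded. Then for large $N$ the translates $\zeta_x$ satisfy
\[\Av\zeta_x(y(t))\le e^{-M/\theta}+e^{C/\theta}N^{-\frac12}\log N,\]
where $C$ also depends on $\psi$ and $\zeta$.
\end{lem}
\begin{proof}
The center of mass decouples, so we regard $(y-F_{\rm per}x,v)$ as a process in $\cU\times\cU$, with the $\ell^2$ scalar product $(\cdot,\cdot)$. The drift has bounded derivatives and the initial law is Gaussian. Hence the law at time $t$ has a smooth, rapidly decaying density $\pi_t$. Let $\mathcal H=\frac12|v|^2+E(y)$ and $\xi=v+\theta\nabla_v\log\pi_t$. The Fokker-Planck equation gives the usual free energy identity
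\[\frac d{dt}\Big(\E\mathcal H+\theta\int\pi_t\log\pi_t\Big)=-\E(\xi,\Gamma\xi)+\eps\,\E(f,v).\]
At $t=0$ the free energy is at most $CN^d\log N$. By It\^o's formula for $\mathcal H$, all second moments are bounded by a power of $N$ for $t\le TN$. Comparison with a Gaussian then gives $\int\pi_t\log\pi_t\ge-CN^d\log N$. So Gr\"onwall's inequality implies
\begin{equation}\label{eq:entropy}
\sup_{t\le TN}\E|v|^2+\int_0^{TN}\E(\xi,\Gamma\xi)\,dt\lesssim N^d\log N .
\end{equation}

Let $\psi_x$ be the translates of $\psi$, and let $\partial_x$ be the derivative with respect to $y$ in the direction $\psi_x$. Define
\[b_x(y)=\int_0^1\zeta_x(y-s\psi_x)\,e^{(E(y)-E(y-s\psi_x))/\theta}\,ds .\]
This is a local function whose $C^1$-norm is at most $e^{C/\theta}$. Differentiating $b_xe^{-E/\theta}$ gives
\begin{equation}\label{eq:dlr}
\theta\partial_xb_x-b_x\partial_xE=\theta\zeta_x(y)-\theta\zeta_x(y-\psi_x)e^{(E(y)-E(y-\psi_x))/\theta}\ge\theta\big(\zeta_x-e^{-M/\theta}\big).
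\end{equation}
We apply It\^o's formula to $(v,\psi_x)b_x$ and integrate by parts in $v$:
\begin{align*}
\frac d{dt}\E\big[(v,\psi_x)b_x\big]&=\E\big[(v,\psi_x)(v,\nabla b_x)-b_x\partial_xE+(\eps f-\Gamma v,\psi_x)b_x\big]\\
&=\E\big[\theta\partial_xb_x-b_x\partial_xE\big]+\E\big[(\xi,\psi_x)(v,\nabla b_x)+(\eps f-\Gamma\xi,\psi_x)b_x\big].
\end{align*}
Since $\sum\psi=0$, we have $|\hat\psi(k)|\lesssim|k|$. Since also $-\Delta\lesssim\Gamma\le\kappa$, it follows that
\[\sum_x(\xi,\psi_x)^2+\sum_x(\Gamma\xi,\psi_x)^2\lesssim(\xi,\Gamma\xi).\]
Moreover, $\sum_x(v,\nabla b_x)^2\le e^{C/\theta}|v|^2$. We sum over $x$ and integrate in time. By \eqref{eq:entropy}, \eqref{eq:dlr} and the Cauchy-Schwarz inequality,
\[\theta\int_0^{TN}\sum_x\big(\E\zeta_x-e^{-M/\theta}\big)\,dt\le e^{C/\theta}N^{d+\frac12}\log N .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
(i) Let $\psi$ lower the energy of $F=\nabla Y_\CB(X_0,\tau_0)$. The change in energy is continuous with respect to $\|D\psi\|_{\ell^2}$. After subtracting $(\sum\psi)|Q_n|^{-1}1_{Q_n}$ with large $n$, we may therefore assume that $\sum\psi=0$. By continuity there are $M,\eta>0$ and a compactly supported $\zeta$ as in Lemma \ref{lem:rare} that equals $1$ whenever $|Dy-F|\le2\eta$ on $Q$. If $c$ is small and $C$ is large, the lemma makes $\Av\zeta_x$ as small as we wish. On the other hand, $|\nabla Y_\CB-F|\le\eta$ in a fixed neighborhood of $(X_0,\tau_0)$. There, $\zeta_x<1$ implies that $|Dy-\nabla Y_\CB|>\eta$ at some site of $x+Q$. This proves (i).

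(ii) Here $W'$ is bounded as well. Let $S_x$ be the average of $W'(Dy)$ over $x+Q_n$. For a matrix $G$ of norm one, the function $\psi(x)=n^{-1/2}Gx1_{Q_n}(x)$ has sum zero. We use Taylor's formula inside $Q_n$ and the boundedness of $W$ near its boundary to get
\[E(y+\psi_x)-E(y)\le n^{-\frac12}|Q_n|\,S_x\cdot G+Cn^{d-1}.\]
For large $n$ this is at most $-n^{1/8}$ whenever $S_x\cdot G\le-n^{-1/4}$. We apply Lemma \ref{lem:rare} to a function of $S_x\cdot G$ that vanishes above $-n^{-1/4}$ and equals $1$ below $-2n^{-1/4}$. Letting $\pm G$ run through a basis, we obtain
\begin{equation}\label{eq:nostress}
\limsup_{N\to\infty}\Av|\Pi S_x|\lesssim n^{-\frac14}.
\end{equation}
Now test \eqref{eq:sde} with $N^{-d}e^{2\pi ij\cdot\eps x}$ and pass to the time $\tau$. This gives a linear equation for the Fourier coefficient in the claim. Its friction coefficient is $O(\nu)$, and its martingale part has variance $O(\nu N^{-d})$. After a summation by parts, the elastic force is $O(N^{-d}\sum_x|\Pi S_x|+n\eps)$. By \eqref{eq:nostress} its time integral tends to zero in expectation if we let first $N\to\infty$ and then $n\to\infty$. Only the initial velocity and the body force remain.
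\end{proof}

\appendix
\section{Damped Lattice Waves with Constant Coefficients}

For $A\in\cA$ let $\cG_A$ be the operator $h\mapsto Dw$, where $w$ solves $\ddot w+\kappa\dot w=\divo(ADw+h)$ and vanishes in the past. Let $\cG_A^\sharp$ be the operator $h\mapsto(1-P)Dw$ for the same equation with $\Gamma$ in place of $\kappa$, where $P$ is the Fourier multiplier $\chi(\ell^2k)$. Both operators are causal, so the following bounds restrict to any time interval.

\begin{lem}\label{lem:mult}
Let $1<q<\infty$. The operators $\cG_A$ and $\cG_A^\sharp$ are bounded on $L^q(\Lambda\times\R)$, uniformly in $A$, $N$ and $\ell$. For $\psi\in C_c^\infty((\R/\Z)^d\times\R)$, the commutator of $\cG_A^\sharp$ with multiplication by $\psi(\eps x,\eps t)$ has norm at most $C(\psi,q)\nu$.
\end{lem}
\begin{proof}
Let $\gamma(k)$ be $\kappa$ or the symbol of $\Gamma$, respectively. The latter is comparable to $\min\{1,\ell^2|k|^2\}$. In both cases $|k|^{|\alpha|}|\partial^\alpha\gamma|\lesssim\gamma$, and $\gamma\gtrsim|k|$ at all wave vectors that occur. If $\varsigma$ denotes the frequency in time, the symbols of the two operators are
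\[m=-\hat DL^{-1}\hat D^*,\qquad m^\sharp=(1-\chi(\ell^2k))m,\qquad L=\hat A(k)-\varsigma^2+i\varsigma\gamma(k).\]
The matrix $L$ is normal, with eigenvalues $\lambda-\varsigma^2+i\varsigma\gamma$, where $\lambda$ is comparable to $|k|^2$. We distinguish whether or not $\varsigma^2\in[\lambda/2,2\lambda]$, and use $\gamma\gtrsim|k|$ in the first case. This shows that
\[|L^{-1}|\lesssim\Theta^{-1},\qquad\Theta=\varsigma^2+\gamma|\varsigma|+|k|^2 .\]
Also $|\varsigma|^n|k|^{|\alpha|}|\partial_\varsigma^n\partial_k^\alpha L|\lesssim\Theta$. Therefore
\begin{equation}\label{eq:marc}
|\varsigma|^n|k|^{|\alpha|}|\partial_\varsigma^n\partial_k^\alpha m|\lesssim1,
\end{equation}
and likewise for $m^\sharp$. After a finite partition of unity in $k$, the Marcinkiewicz multiplier theorem \cite[Ch.~IV]{Stein} shows that these symbols are $L^q$-multipliers on $\R^{d+1}$. The bounds pass to $\Z^d\times\R$ by sampling \cite[Sect.~2]{MSW}, and to $\Lambda\times\R$ by the restriction theorem for continuous multipliers \cite{dL}. Here we may replace $m$ by the continuous symbol $(1-\chi(Nk))m$, which defines the same operator on $\Lambda\times\R$.

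One more derivative of $m^\sharp$ costs a factor $|k|^{-1}$ in the case of $\partial_k$, and a factor $(|\varsigma|+\gamma)/\Theta\lesssim|k|^{-1}+\gamma|k|^{-2}$ in the case of $\partial_\varsigma$. Both are $O(\ell^2)$ on the support of $m^\sharp$. So $\ell^{-2}\nabla m^\sharp$ satisfies \eqref{eq:marc} as well. It follows that $m^\sharp(\cdot+\xi)-m^\sharp$ has multiplier norm $O(\ell^2|\xi|)$, and this is the norm of the commutator with a plane wave of frequency $\xi$. The Fourier expansion of $\psi$ now gives the bound $C\ell^2\eps=C\nu$.
\end{proof}

\begin{lem}\label{lem:kernel}
Let $\Phi_t(x)$ be the matrix-valued solution of $\ddot\Phi+\kappa\dot\Phi=\divo AD\Phi$ on $\Z^d$ with $\Phi_0=0$ and $\dot\Phi_0=1_{\{0\}}\,{\rm Id}$. Let $G_t$ be the kernel of $h\mapsto D\Phi_t*\divo h$, so that $\cG_Ah(t)=\int_{t'<t}G_{t-t'}*h(t')\,dt'$. Then
\[|\Phi_t(x)|+(1+t)|G_t(x)|\lesssim(1+t)^{-\frac d2}e^{-2|x|/\sqrt{1+t}}.\]
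\end{lem}
\begin{proof}
Diagonalizing $\hat A(k)$ and solving the scalar equation gives $|\hat\Phi_t(k)|\lesssim e^{-c|k|^2t}$ for $k\in[-\pi,\pi]^d$. All symbols extend to entire periodic functions of $k$, and $\hat A(k+i\xi)-\hat A(k)=O(|k||\xi|+|\xi|^2)$ for $|\xi|\le2$. For $|\xi|=2(1+t)^{-1/2}$, Duhamel's formula and Gr\"onwall's inequality give
\[|\hat\Phi_t(k+i\xi)|\lesssim\exp\big((-c|k|^2+C|k||\xi|+C|\xi|^2)t\big)\lesssim e^{-c|k|^2t/2}.\]
The symbol of $G_t$ has an additional factor $O(|k|^2+|\xi|^2)$. We shift the contour in the Fourier inversion formula by $i\xi$, with $\xi$ parallel to $x$, and integrate over $k$.
\end{proof}

\section{Regularity of the Free Energy}\label{app:free}

\begin{proof}[Proof of Proposition \ref{prop:free}]
For $b\in[-1,1]$ let
\[\tilde U(F,b,e)=b^{-2}U_F(be)=\int_0^1(1-s)\,U_F''(sbe)e\cdot e\,ds .\]
This is a smooth function, and all its derivatives are polynomially bounded in $e$. Set
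\[\Psi(F,b)=-N^{-d}\log\int_\cU\exp\Big(-\sum_x\tilde U(F,b,Du(x))\Big)du .\]
Rescaling $u$ shows that, up to a constant,
\begin{equation}\label{eq:split}
W_\theta(F)=W_\CB(F)+\theta\Psi(F,\sqrt\theta)-\theta N^{-d}\log\mu_F(\cU_0).
\end{equation}
Each derivative of the density of $\mu_F$ with respect to $F$ produces a factor whose $L^q(\mu_F)$-norms are $O(N^d)$. Hence the derivatives of $\mu_F(\cU\setminus\cU_0)$ up to order $m$ are $O(N^{dm}\mu_F(\cU\setminus\cU_0)^{1/2})$. By \eqref{eq:bad}, the last term in \eqref{eq:split} is $O(\theta^2)$ in $C^m(K)$ if $\theta\log N$ is small.

The function $\Psi$ is even in $b$, and $\Psi(F,0)$ is the Gaussian free energy $\frac12N^{-d}\sum_{k\ne0}\log\det\hat A_F(k)$, up to a constant. It therefore suffices to bound the derivatives of $\Psi$ of orders $1$ to $m+2$, uniformly in $N$.

Fix $F_0\in K$, and let $S$ be the Fourier multiplier $\hat D\hat A_{F_0}^{-1}\hat D^*$, with value $0$ at $k=0$. It is symmetric and nonnegative, its range is $D\cU$, and $SA_{F_0}$ is the identity on $D\cU$. As in Lemma \ref{lem:mult}, it is bounded on $\ell^q(\Lambda)$ for $1<q<\infty$, uniformly in $N$. The law of $Du$ under the probability measure that corresponds to $\Psi(F,b)$ is invariant for the diffusion
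\[de=-S\partial_e\tilde U(F,b,e)\,dt+\sqrt{2S}\,d\tilde B=-\big(e+Sg(F,b,e)\big)\,dt+\sqrt{2S}\,d\tilde B\]
on $D\cU$. Here $\tilde B$ is a standard Brownian motion in $\M^\Lambda$, and $g=\partial_e\tilde U-A_{F_0}e$ acts site by site. We have $g(F,b,0)=0$, and $|\partial_eg|\le Cr_0$ if $|F-F_0|\le r_0$, with $C$ independent of $r_0$. For small $r_0$ the diffusion is thus contractive in $\ell^2$. Its unique stationary solution depends smoothly on $(F,b)$ and satisfies
\begin{equation}\label{eq:fix}
e(t)=e^0(t)-\int_0^\infty\exp(-s)\,Sg(F,b,e(t-s))\,ds,
\end{equation}
where $e^0$ is the stationary Ornstein-Uhlenbeck process with covariance $S$. All moments of $e^0(x,t)$ are bounded uniformly in $N$.

On stationary fields we use the norms $(\E N^{-d}\sum_x|e(x,t)|^q)^{1/q}$. Given $q_0$, choose $r_0$ so small that $\|S\|_{\ell^q\to\ell^q}\sup|\partial_eg|\le\frac12$ for $2\le q\le q_0$. Then \eqref{eq:fix} bounds the moment of order $q_0$ of $e$. A derivative $\partial^\alpha e$ with respect to $(F,b)$ satisfies
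\[\partial^\alpha e(t)=-\int_0^\infty\exp(-s)\,S\big(\partial_eg\,\partial^\alpha e+g_\alpha\big)(t-s)\,ds,\]
where $|g_\alpha|$ is bounded by a polynomial in $|e|$ and the derivatives of lower order. The degree of this polynomial depends only on $\alpha$. The first term is absorbed. If $q_0=q_0(m)$ is large, induction and H\"older's inequality bound sufficiently high moments of $\partial^\alpha e$ for all $|\alpha|\le m+1$, uniformly in $N$. The claim follows by differentiating the identity
\[\nabla_{F,b}\Psi=\E\big[(\nabla_{F,b}\tilde U)(F,b,e(0,0))\big]\]
up to $m+1$ times.
\end{proof}

\end{document}
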